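\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\title{Secure Computation with an Honest Majority:\\ Exact Message Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $K$ users who compute functions of their inputs over private point-to-point links. Outputs go to $U$ of the users, and any $T$ colluding users, $1\le T<K/2$, must learn nothing beyond their own inputs and outputs. We show that the number of messages needed to compute arbitrary functions with information theoretic security is exactly
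\[
\lfloor K(T+1)/2\rfloor+T+U-1 .
\]
Damg{\aa}rd, Nielsen, Ostrovsky and Ros\'en (2016) found this number for $T=1$ and $U=K$, and left a gap for larger $T$. Our converse holds for the AND of $K$ bits, and it allows statistical security and schedules that depend on inputs and coins. Our protocol is perfectly secure, has a fixed schedule, and runs in time polynomial in $K$ and the formula size. It is built from the zero-sum keys of secure summation. We also show that if the users already hold groupwise keys that make secure summation feasible, then the exact number is $K+T+U-2$.
\end{abstract}

\section{Introduction}

When a majority of the users are honest, every function can be computed with perfect privacy \cite{BGW,CCD}. One of the most basic costs of such a computation is the number of messages, since every message requires a private connection, however short the message is. This work determines that cost.

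For sums the answer is classical. Chor and Kushilevitz \cite{CK} obtained the tight bound $\lceil K(T+1)/2\rceil$ for modular addition among $K$ users with $T$ colluders. Other costs of private addition, such as randomness, are studied in \cite{GIS,Sun}. General functions were taken up by Damg{\aa}rd, Nielsen, Ostrovsky and Ros\'en \cite{DNOR}, with all users receiving the output. For their standard (``conservative'') message count, they proved lower bounds of the form $K(T+3)/2+O(1)$. For $T=1$ they showed that AND, and a large class of similar functions, cost exactly $2K$ messages. To our knowledge the problem has remained open for $T\ge2$. The natural protocol has every user share its input among $T+1$ members of a committee of size $2T+1$. It spends $K(T+1)+O(T^2)$ messages before the first user has an output, which is twice the leading term for a sum. For computational security against $K-1$ colluders, Ishai, Mittal and Ostrovsky \cite{IMO} showed that $2K+U-3$ messages are necessary and sufficient when $U$ users receive outputs.

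Theorem \ref{thm:main} closes the information theoretic gap for all $K$, $T$ and $U$. For $U=K$ the answer is $\lfloor K(T+3)/2\rfloor+T-1$. Thus the known lower bound misses a term that is linear in $T$, and the leading term for arbitrary functions is the same as for a sum. Fig.~\ref{fig:nine} shows an optimal schedule in the smallest new case.

\begin{figure}[h]
\centering
\begin{tikzpicture}[u/.style={circle,draw,inner sep=3pt},>=stealth,thick]
\node[u] (2) at (0,1.8) {2};
\node[u] (3) at (0,0) {3};
\node[u] (1) at (3,1.8) {1};
\node[u] (4) at (3,0) {4};
\node[u] (5) at (5.5,0.9) {5};
\draw[->] (2)--(3); \draw[->] (2)--(1); \draw[->] (2)--(4);
\draw[->] (3)--(1); \draw[->] (3)--(4);
\draw[->] (1)--(5); \draw[->] (4)--(5);
\draw[->,dashed] (5) to[out=100,in=50] (2);
\draw[->,dashed] (2) to[bend left=20] (1);
\end{tikzpicture}
\caption{Nine messages deliver any function of five inputs to User 1, securely against two colluders. The solid messages are sent first, by Users $2,3,1,4$ in this order. The dashed messages $5\to2\to1$ follow. Eight messages do not suffice for AND.}
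\label{fig:nine}
\end{figure}

Our starting point is the feasibility theorem of Zhao and Sun for secure summation \cite{ZS}. Independent keys on the edges of a hypergraph are combined into masks that sum to zero. If the hypergraph stays connected when the colluders are removed, then the masks of the other users are uniform apart from their sum. We use such masks for two purposes within a single sweep over a sparse graph. They carry the first round of a two-round protocol \cite{ABT}, and they carry a locked encoding of every possible second-round reply. A chain of $T$ further messages unlocks only the correct replies. When $K(T+1)$ is odd, the sweep is one edge short of the required connectivity, and the first message of the chain must also serve as that edge. If the keys of \cite{ZS} are available in advance, the sweep shrinks to a path (see Theorem \ref{thm:keys}).

Several ingredients come from earlier work. Cancelling edge keys go back to \cite{Chaum,CK}, and were used for private transmission in \cite{FY,Jain}. Secret-shared labels appear in \cite{BMR}, and encoding a next-message function in advance is a known way to remove interaction \cite{GGHR}. Two-round protocols are turned into protocols with few messages in \cite{IMO}. Our converse joins the degree argument of \cite{CK,DNOR} to the residual function attack of \cite{HLP}, which also underlies the lower bound of \cite{IMO}. We show that these two arguments count disjoint sets of messages.

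\bigskip
{\em Notation: We write $[K]=\{1,\dots,K\}$. Bit strings are added over $\mathbb{F}_2$. For a graph $G$, the graph $G-\cT$ is obtained by deleting the nodes in $\cT$ and their edges. The all-one input is $\one$, and $\one^{j}$ and $\one^{j,k}$ are obtained from it by putting zeros in the indicated positions.}

\section{Problem Statement}

Let $1\le T<K/2$. User $k\in[K]$ has an input $W_k$, which is a bit string of fixed length, and discrete private coins. The coins of different users are independent. A set $\cU\subset[K]$ of $U\ge1$ output users is given, and User $u\in\cU$ wants the bit string $f_u(W_1,\dots,W_K)$.

A protocol consists of slots $1,\dots,S$, each assigned to a sender and a different receiver. The number of slots is arbitrary, so a synchronous round can be modeled by $K(K-1)$ slots. In each slot the sender either transmits a private \emph{message} of any length or stays silent. Its action is a function of its \emph{view}, which consists of its input, its coins, and the contents of the earlier slots addressed to it. Outputs are functions of the final views. A \emph{run} is specified by all inputs and coins.

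We count messages, so silence must not be a free way to signal.
\begin{itemize}
\item[] [Predictability] If the receiver of a slot has the same view before that slot in two runs, then the slot is silent in both runs or in neither.
\end{itemize}
This is the principle behind the conservative count of \cite{DNOR}. It holds for every fixed schedule, and it also permits schedules that depend on inputs and coins. An \emph{$\epsilon$-protocol} further satisfies the following.
\begin{itemize}
\item[] [Correctness] On every input, all outputs are correct with probability at least $1-\epsilon$.
\item[] [Security] Let $|\cT|\le T$. If two inputs agree on $\cT$ and give the same values $f_u$, $u\in\cT\cap\cU$, then the distributions of the joint view of $\cT$ on these inputs are within total variation distance $\epsilon$.
\end{itemize}
A $0$-protocol is called \emph{perfect}. The \emph{message complexity} $M^*$ is the least $M$ such that every family $(f_u)_{u\in\cU}$ has a perfect protocol with at most $M$ messages in every run.

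\subsection{Groupwise Keys}

In the groupwise key setting of \cite{ZS}, a hypergraph $H$ on $[K]$ is given. The users in each hyperedge share an independent uniform key, as long as the protocol requires, and this key is part of their coins. We call $H$ \emph{$T$-feasible} if it remains connected after deleting any set of at most $T$ nodes and all hyperedges that meet the set. This is the condition for secure summation in \cite[Theorem 3]{ZS}. The message complexity with these keys is denoted by $M_H^*$.

\section{Results}

\subsection{Secure Computation: Message Complexity}

\begin{theorem}\label{thm:main}
For all $1\le T<K/2$ and $1\le U\le K$,
\begin{equation}
M^*=\mu\triangleq\left\lfloor \frac{K(T+1)}{2}\right\rfloor+T+U-1 .
\end{equation}
More precisely, the following hold.
\begin{enumerate}
\item Let every $f_u$ be the AND of $K$ input bits. On input $\one$, any $\epsilon$-protocol sends at least $\mu$ messages with probability at least $1-6K^{T+3}\epsilon$.
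\item Every family $(f_u)_{u\in\cU}$ has a perfect protocol with a fixed schedule of $\mu$ messages. Its running time is polynomial in $K$ and the total formula size of the output bits.
\end{enumerate}
\end{theorem}

The terms of $\mu$ correspond to three stages. A user cannot become bound to its input until it has communicated with $T+1$ others, because otherwise its partners would learn that input. This accounts for $\lfloor K(T+1)/2\rfloor$ messages before the one that binds the last user. The effect of that message must then reach $T$ other users before anyone has an output, because otherwise a coalition could try both values of the last input. Finally, each of the other $U-1$ output users needs one more message. Section \ref{sec:main} contains the proof.

\subsection{Secure Computation with Groupwise Keys: Message Complexity}

\begin{theorem}\label{thm:keys}
For all $1\le T<K/2$, $1\le U\le K$, and every $T$-feasible hypergraph $H$,
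\begin{equation}
M_H^*=K+T+U-2 .
\end{equation}
The lower bound holds for AND with arbitrarily correlated coins that are independent of the inputs.
\end{theorem}

With keys, a single message can bind a user, while the last two stages stay the same. Hence any key pattern that suffices for summation is as good, in message count, as any correlated setup. The converse is the threshold-$T$ form of the bound in \cite{IMO}. Section \ref{sec:keys} contains the proof.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Converse}

Fix an $\epsilon$-protocol for AND. The \emph{transcript} of User $k$ before slot $s$ lists the contents, including silences, of all earlier slots in which $k$ is the sender or the receiver. An input $b$ and coins $r$ \emph{fit} a transcript $\tau$ if User $k$, holding $(b,r)$ and fed the incoming part of $\tau$, produces the outgoing part of $\tau$. Let
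\[
\alpha_k(\tau|b)=\Pr_r[(b,r)\text{ fits }\tau].
\]

We first record that a user's next contacts are determined by its transcript alone.

\begin{lemma}\label{lem:replace}
(i) If the input and coins of User $k$ in a run are replaced by a pair that fits its transcript before slot $s$, then the contents of all slots before $s$ are unchanged.

(ii) Let $k$ be the sender or the receiver of slot $s$. Whether slot $s$ is silent is determined by the transcript of $k$ before $s$.
\end{lemma}

\begin{proof}
Part (i) follows by induction on the slots. For (ii), note that the view of either endpoint determines whether a slot is silent. Take two runs in which $k$ has the same transcript before $s$. Form a third run from the first by giving $k$ its input and coins from the second. By (i), before slot $s$ of the third run, the other endpoint has its view from the first run and $k$ has its view from the second. So slot $s$ is silent in all three runs or in none.
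\end{proof}

In a run with $W_k=1$, define the \emph{binding slot} $c_k$ as the first slot after which the transcript $\tau$ of User $k$ satisfies
\begin{equation}\label{eq:bind}
\alpha_k(\tau|0)<\tfrac12\,\alpha_k(\tau|1).
\end{equation}
Set $c_k=S+1$ if there is no such slot. An incoming slot does not change the set of fitting pairs. By Lemma \ref{lem:replace}, neither does a silent outgoing slot. So if $c_k\le S$, then User $k$ sends a message in slot $c_k$. Call $k$ \emph{quiet} if it sends fewer than $\mu$ messages before slot $c_k$.

The next lemma computes probabilities for $W_k=1$ from runs with $W_k=0$. Let $\cE$ be a set of runs in which $W_k=1$ and $k$ is quiet. Let $\rho_0$ be a run with $W_k=0$, and let $\tau_c$ be the transcript of $k$ before slot $c$ in $\rho_0$. Call $(c,r)$ a \emph{witness} for $\rho_0$ if
\begin{itemize}
\item $(1,r)$ fits $\tau_c$, and
\item the run $\rho_1$ obtained from $\rho_0$ by giving $(1,r)$ to User $k$ lies in $\cE$ and has $c_k=c$.
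\end{itemize}
Define
\begin{equation}
\phi(\rho_0)=\sum_{\text{witnesses }(c,r)}\frac{\Pr[r]}{\alpha_k(\tau_c|0)} .
\end{equation}

\begin{lemma}\label{lem:switch}
We have $0\le\phi\le2\mu$. For any fixed inputs of the other users, the expectation of $\phi$ when $W_k=0$ equals the probability of $\cE$ when $W_k=1$.
\end{lemma}

\begin{proof}
If $(c,r)$ is a witness, then (\ref{eq:bind}) fails for $\tau_c$, so $\alpha_k(\tau_c|0)\ge\alpha_k(\tau_c|1)/2>0$. Hence the witnesses with a given $c$ contribute at most $2$. By Lemma \ref{lem:replace}(ii), either $c=S+1$ or $k$ sends a message in slot $c$ of $\rho_0$. Since $k$ is quiet in $\rho_1$, only the first $\mu$ such values of $c$ can occur. This proves the bound.

To compute the expectation, exchange the order of summation. Fix $\rho_1\in\cE$, and let $\tau$ be its transcript of $k$ before $c_k$. By Lemma \ref{lem:replace}(i), $\rho_1$ arises from exactly those runs $\rho_0$ in which the other users have the same coins and $k$ has coins $r'$ such that $(0,r')$ fits $\tau$. These $r'$ have total probability $\alpha_k(\tau|0)$, which cancels the denominator. So $\rho_1$ contributes exactly its own probability.
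\end{proof}

We now show that a user has more than $T$ partners by the time it is bound.

\begin{lemma}\label{lem:degree}
Let $|\cC|=T$ and $k\notin\cC$. Let $\cE$ be the set of runs with $W_k=1$ in which $k$ is quiet, $c_k\le S$, and $k$ exchanges messages only with $\cC$ in slots $1,\dots,c_k$. Then $\Pr_{\one}[\cE]\le(2\mu+2)\epsilon$.
\end{lemma}

\begin{proof}
Whether $(c,r)$ is a witness depends only on $r$ and $\tau_c$, so $\phi$ is a function of the view of User $k$. Pick $j\ne k$. Security against $\{k\}$ on the inputs $\one^k$ and $\one^{j,k}$, together with Lemma \ref{lem:switch}, gives
\begin{equation}\label{eq:deg}
\Pr\nolimits_{\one}[\cE]\le\Pr\nolimits_{\one^j}[\cE]+2\mu\epsilon .
\end{equation}

Let $\Sigma$ be the set of transcripts of $k$ through slot $c_k$ that occur in $\cE$. No member of $\Sigma$ is a proper prefix of another. Let $\mathcal{F}$ be the event that the transcript of $k$ begins with a member of $\Sigma$. When $W_k=1$ we have $\mathcal{F}=\cE$. Since the coins are independent, the probability that the transcript begins with $\tau$ is $\alpha_k(\tau|W_k)$ times a factor that does not depend on $W_k$. By (\ref{eq:bind}),
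\[
\Pr\nolimits_{\one^{j,k}}[\mathcal{F}]\le\tfrac12\Pr\nolimits_{\one^j}[\mathcal{F}].
\]
The view of $\cC$ determines whether $\mathcal{F}$ occurs. Indeed, suppose that the slots between $k$ and $\cC$ agree with some $\tau\in\Sigma$. By Lemma \ref{lem:replace}(ii) and induction, the other slots covered by $\tau$ are then silent, as they are in $\tau$. Security against $\cC$ on $\one^j$ and $\one^{j,k}$ therefore gives $\Pr_{\one^j}[\mathcal{F}]\le2\epsilon$. Substituting in (\ref{eq:deg}) completes the proof.
\end{proof}

The last lemma shows that a binding message must influence more than $T$ users before any output is ready. For a run with $W_k=1$, put $\Gamma(c_k-1)=\{k\}$. For $s\ge c_k$, obtain $\Gamma(s)$ from $\Gamma(s-1)$ by adding the receiver of slot $s$ if that slot carries a message from a member of $\Gamma(s-1)$.

\begin{lemma}\label{lem:tail}
Let $|\cD|=T$, $k\in\cD$ and $u\in\cU$. Let $\cE$ be the set of runs with $W_k=1$ in which $k$ is quiet, $u$ outputs $1$, and there is an $e$ with $c_k-1\le e\le S$ such that $\Gamma(e)\subset\cD$ and $u$ receives no message after slot $e$. Then $\Pr_{\one}[\cE]\le(2\mu+1)\epsilon$.
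\end{lemma}

\begin{proof}
Let $(c,r)$ be a witness for $\rho_0$, with corresponding run $\rho_1$ and slot $e$. Below, $\Gamma$ always refers to $\rho_1$, and $c-1\le s\le e$. We claim the following.
\begin{itemize}
\item[(a)] After slot $s$, each user outside $\Gamma(s)$ has the same view in $\rho_0$ and $\rho_1$.
\end{itemize}
For $s=c-1$ this is Lemma \ref{lem:replace}(i). Consider a later slot $s$ whose receiver is outside $\Gamma(s)$. A sender outside $\Gamma(s-1)$ acts identically in the two runs. If the sender is in $\Gamma(s-1)$, then the slot is silent in $\rho_1$, and hence in $\rho_0$ by predictability. This proves (a).

Suppose that $u\notin\cD$. By (a), $u$ has the same view after slot $e$ in both runs. By predictability it receives nothing later in $\rho_0$, so it outputs $1$ there, which is wrong. Thus $\phi$ vanishes on correct runs, and Lemma \ref{lem:switch} gives $\Pr_{\one}[\cE]\le2\mu\epsilon$.

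Suppose that $u\in\cD$. We show that $\phi$ is a function of the view of $\cD$. Let $\rho_0'$ be any run in which $\cD$ has the same final view as in $\rho_0$. Obtain $\rho_1'$ from $\rho_0'$ by giving $(1,r)$ to User $k$. We prove two more claims by joint induction on $s$.
\begin{itemize}
\item[(b)] After slot $s$, each user outside $\Gamma(s)$ has the same view in $\rho_0'$ and $\rho_1'$.
\item[(c)] After slot $s$, each user in $\cD$ has the same view in $\rho_1$ and $\rho_1'$.
\end{itemize}
For $s=c-1$ both follow from Lemma \ref{lem:replace}(i), since $k$ has the transcript $\tau_c$ in $\rho_0'$ as well. Consider a later slot $s$.

For (b), let the receiver be outside $\Gamma(s)$. A sender outside $\Gamma(s-1)$ acts identically in $\rho_0'$ and $\rho_1'$. If the sender is in $\Gamma(s-1)\subset\cD$, then the slot is silent in $\rho_1$. It is then silent in $\rho_1'$ by (c), and in $\rho_0'$ by predictability.

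For (c), let the receiver be in $\cD$. A sender in $\cD$ acts identically in $\rho_1$ and $\rho_1'$. If the sender is outside $\cD$, then the slot has the same content in $\rho_1$ and $\rho_0$ by (a), in $\rho_0$ and $\rho_0'$ by the choice of $\rho_0'$, and in $\rho_0'$ and $\rho_1'$ by (b).

By (c), the run $\rho_1'$ has the same binding slot $c$ and the same set $\Gamma(e)$ as $\rho_1$, and $k$ is quiet in it. By (c) and predictability, $u$ receives nothing after slot $e$ of $\rho_1'$ and outputs $1$. So $(c,r)$ is a witness for $\rho_0'$. By symmetry $\rho_0$ and $\rho_0'$ have the same witnesses, and $\phi(\rho_0)=\phi(\rho_0')$.

Now pick $j\notin\cD$. Security against $\cD$ on $\one^k$ and $\one^{j,k}$, together with Lemma \ref{lem:switch}, gives $\Pr_{\one}[\cE]\le\Pr_{\one^j}[\cE]+2\mu\epsilon$. Correctness gives $\Pr_{\one^j}[\cE]\le\epsilon$.
\end{proof}

{\em Proof of part 1 of Theorem \ref{thm:main}:} Consider the event that some output is wrong, together with all the events in Lemmas \ref{lem:degree} and \ref{lem:tail}. There are at most $3K^{T+1}$ events. Since $\mu+1\le K^2$, their union has probability at most $6K^{T+3}\epsilon$ on input $\one$. Take a run on $\one$ outside this union, and suppose that it has fewer than $\mu$ messages. Then every user is quiet.

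For every $k$, at least $T+U-1$ messages are sent in slots $c_k,\dots,S$. To see this, suppose there are fewer. Let $e$ be the slot just before the $T$-th of these messages, or let $e=S$ if there is no $T$-th message. Then $|\Gamma(e)|\le T$. At most $U-1$ messages follow slot $e$, so some output user receives none of them. The run therefore lies in an event of Lemma \ref{lem:tail}, which we excluded.

In particular $c_k\le S$ for all $k$. The binding slots are distinct, because they have different senders. Let $c_p$ be the last one. The events of Lemma \ref{lem:degree} do not occur, so before slot $c_p$ every user other than $p$ has sent or received at least $T+1$ messages, and $p$ at least $T$. The total number of messages is therefore at least
\[
\left\lceil\frac{K(T+1)-1}{2}\right\rceil+T+U-1=\mu ,
\]
a contradiction. \qed

\subsection{Achievability}\label{sec:ach}

It is enough to treat one output user $o$. In the general case, choose $o\in\cU$ and let every other $u\in\cU$ append a uniform pad to its input. User $o$ computes $f_o$ and the padded values of the other $f_u$, and forwards the latter in $U-1$ messages. The padded values of non-colluding users are independent and uniform. Those of colluding users are determined by their own pads and outputs. So security is preserved, and we assume $U=1$ from now on.

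To prove security, we show that the view of a coalition $\cT$ can be \emph{simulated}, that is, sampled exactly from its inputs and outputs. Users outside $\cT$ are called honest.

\subsubsection{Example: $K=5$, $T=2$}

We outline the protocol on the schedule of Fig.~\ref{fig:nine}. Each solid message sets up keys on its edge and forwards what the earlier users have posted. The posts include the masked first round $Y$ of a two-round protocol. Users 3 and 4 never speak again, so they must reply to $Y$ before they know it. They prepare two labels for each bit of $Y$, such that the labels selected by $Y$ reveal their replies and nothing else. Users 2 and 1 each add a mask to every label, and User 5 obtains the masked labels by secure summation. User 5 selects, User 2 removes its masks, and User 1 removes the remaining ones.

There is one difficulty. The coalition $\{1,4\}$ isolates User 5 in the solid graph, so the first round also needs a key on the edge $\{5,2\}$. User 2 receives that key only in the eighth message, and its part of $Y$ is undefined until then. For those bits User 5 must pass on both masked labels, and the coalition $\{1,2\}$ could unmask both. We prevent this with a further mask, supplied by User 3, which cancels only on the correct label.

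\subsubsection{Two Public Rounds from Zero-Sum Keys}

We use two published results. The first comes from reducing any function to a quadratic one and evaluating the latter with the protocol of \cite{BGW}.

\begin{fact}[Applebaum, Brakerski and Tsabary \cite{ABT}]\label{fact:two}
For $T<K/2$, every function has a perfectly correct and perfectly secure two-round protocol on the complete network of private links. Its running time is polynomial in $K$ and the formula size. Each second-round bit is a polynomial of degree at most two over $\mathbb{F}_2$ in the messages its sender has received and data that the sender computed beforehand.
\end{fact}

\begin{fact}[Decomposable randomized encoding \cite{FKN,IK}]\label{fact:labels}
Let $g(x,y)$ be a function of bit strings, with $y\in\{0,1\}^\ell$. There is a randomized map from $x$ to fixed-length labels $(L_i[0],L_i[1])_{i\in[\ell]}$ such that, for all $x$ and $y$, the tuple $(L_i[y_i])_{i\in[\ell]}$ determines $g(x,y)$ and has a distribution that depends only on $g(x,y)$. Encoding and decoding take time polynomial in $\ell$ and the formula size of $g$.
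\end{fact}

The next lemma is the rank property behind \cite[Theorem 3]{ZS}, stated for graphs.

\begin{lemma}\label{lem:zero}
Put independent uniform strings of equal length on the edges of a multigraph, and let $Z_k$ be the sum of the keys at node $k$. Then $\sum_kZ_k=0$. Let $\cA$ be a set of nodes, and let $E_0$ be a set of edges inside $\cA$ that connects $\cA$. Given all keys outside $E_0$, the tuple $(Z_k)_{k\in\cA}$ is uniform among the tuples whose sum equals the sum of the keys on the edges leaving $\cA$.
\end{lemma}

\begin{proof}
Each key occurs at two nodes, which gives both statements about sums. The incidence matrix of $(\cA,E_0)$ has rank $|\cA|-1$ over $\mathbb{F}_2$, so its image consists of all tuples with sum zero. A linear map sends a uniform vector to a uniform element of its image.
\end{proof}

We use it to make both rounds of Fact \ref{fact:two} public.

\begin{lemma}\label{lem:board}
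Let $G$ be a graph on $[K]$ such that $G-\cT$ is connected whenever $|\cT|\le T$, and let adjacent users share independent uniform keys. Then every function has a protocol in which each User $k$ publishes a string $Y_k$, and then a reply $B_k=g_k(x_k,Y)$. Here $Y=(Y_k)_{k\in[K]}$, and $x_k$ depends only on the input, coins and keys of $k$. User $o$ recovers the output, and the view of any $T$ or fewer users, including everything published, can be simulated. Each bit of $Y_k$ is the sum of a bit that is independent of the keys and one key bit from each edge at $k$.
\end{lemma}

\begin{proof}
Start from Fact \ref{fact:two} and discard the second-round messages that are not addressed to $o$. In the first round, let $o$ also send a fresh pad to each other user. Let $B_k$ be the second-round message of $k$ plus its pad, and let $B_o$ be empty. The replies can now be published. If $o\in\cT$, the coalition would have received them anyway. If $o\notin\cT$, the honest replies are independent and uniform.

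For each receiver $v$, let $a_k^v$ be a string with one block per sender. Block $k$ holds the first-round message from $k$ to $v$, and the other blocks are zero. Form masks $Z_k^v$ as in Lemma \ref{lem:zero}, with separate keys for each $v$, and set
\begin{equation}
Y_k=\left(a_k^v+Z_k^v\right)_{v\ne k}.
\end{equation}
User $v$ adds $Z_v^v$ to the $K-1$ strings meant for it and obtains all its first-round messages.

Fix all inputs and coins other than the keys. This fixes the replies. Fix also the keys known to $\cT$, and apply Lemma \ref{lem:zero} to $\cA=[K]\setminus\cT$, separately for each $v$. If $v$ is honest, the mask $Z_v^v$ is not used in any published string, so the honest strings meant for $v$ are independent and uniform. If $v\in\cT$, they are uniform subject to their sum. That sum is determined by the keys of $\cT$ and the first-round messages to $v$. So $Y$ can be sampled from the keys of $\cT$ and its view in the underlying protocol.
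\end{proof}

We call this the \emph{public protocol}.

\subsubsection{The Graph}

We choose a graph $G'$ with $\lfloor K(T+1)/2\rfloor$ edges, a \emph{collector} $p$, and a \emph{chain} $q_1,\dots,q_T$ of other distinct nodes. Users are assigned to nodes so that $q_T=o$.

In the \emph{even case}, where $K(T+1)$ is even, let $G=G'$ be a $(T+1)$-connected graph with $K(T+1)/2$ edges. Such a graph exists by \cite{Harary}. The collector and the chain are arbitrary. In the \emph{odd case} we use the following variant of Harary's construction.

\begin{lemma}\label{lem:graph}
Let $K(T+1)$ be odd. There is a graph $G'$ with $(K(T+1)-1)/2$ edges and a node $p$ whose neighborhood $\cN$ has size $T$, with the following properties. The graph $G'-\cT$ is connected for every $\cT\ne\cN$ with $|\cT|\le T$. The graph $G'-\cN$ consists of $p$ and one other component.
\end{lemma}

\begin{proof}
Write $T=2h$ and $K=2m+1$, so $m>h$. On $\mathbb{Z}_K$, join all pairs at cyclic distance at most $h$, and add the chords $\{i,i+m\}$ for $1\le i\le m$. This gives $Kh+m$ edges, as required. Every node except $p=0$ lies on a chord.

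Delete $\cT$. Two cyclically consecutive surviving nodes are adjacent unless at least $h$ deleted nodes lie between them. So the graph stays connected unless $\cT$ consists of two blocks of $h$ consecutive nodes that separate two nonempty arcs. Each arc is connected, and the shorter one has at most $m-h$ nodes. A node of the shorter arc is within cyclic distance $m-1$ of every node of that arc and of $\cT$. Chords have cyclic length $m$, so any chord from the shorter arc ends in the longer one. The graph is therefore disconnected only if the shorter arc is $\{0\}$, that is, only if $\cT=\cN$.
\end{proof}

In the odd case $T\ge2$, so at least two nodes lie outside $\cN\cup\{p\}$. Choose two of them as $q_1$ and a \emph{helper} $d$, and choose $q_2,\dots,q_T$ in $\cN$. Let $G$ be $G'$ with the edge $\{p,q_1\}$ added. In both cases $G$ satisfies the hypothesis of Lemma \ref{lem:board}.

\subsubsection{General Protocol for Arbitrary $K,T$}

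We emulate the public protocol on $G$. Write $y_1,\dots,y_\ell$ for the bits of $Y$. In the odd case, call position $i$ \emph{late} if it belongs to $Y_{q_1}$. By Lemma \ref{lem:board}, a late bit has the form
\begin{equation}\label{eq:late}
y_i=w_i+\kappa_i ,
\end{equation}
where $\kappa_i$ is a key bit of the edge $\{p,q_1\}$, and $q_1$ can compute $w_i$ from its input, its coins and its keys in $G'$. All other positions are \emph{early}. In the even case every position is early and there is no helper.

\medskip
{\em Step 1: Local preparation.} Once it has its keys, each User $k\ne q_1$ applies Fact \ref{fact:labels} to $g_k$ and $x_k$. Let $L_i[b]$ be the concatenation of these users' labels for position $i$ and value $b$. Each chain user $q_j$ draws uniform masks $M_{j,i}[b]$ of the same length. For each late $i$, the helper draws two uniform strings $\sigma_i[0],\sigma_i[1]$ of that length and a uniform bit $\beta_i$. All these choices are independent. Put
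\begin{equation}\label{eq:C}
C_i[b]=L_i[b]+\sum_{j=1}^TM_{j,i}[b]+
\begin{cases}0,& i\text{ early},\\ \sigma_i[\beta_i],& i\text{ late},\end{cases}
\end{equation}
and
\begin{equation}\label{eq:A}
A=\Big(\big(C_i[0],C_i[1]\big)_{i\in[\ell]},\ \big(w_i+\beta_i,\ \sigma_i[0],\ \sigma_i[1]\big)_{i\text{ late}}\Big).
\end{equation}
Each term in these expressions is supplied by a single user, with $L_i[b]$ split into its blocks. Thus $A=\sum_kA_k$, where User $k$ can compute $A_k$.

\medskip
{\em Step 2: The sweep.} The users act in order of decreasing distance from $p$ in $G'$. Each sends one message to each of its later neighbors. The message contains fresh keys for that edge: the keys of the public protocol and an \emph{auxiliary} key as long as $A$. At its turn, a user therefore knows the keys of all its edges in $G'$ and can carry out Step 1. Let $Z_k'$ be the sum of its auxiliary keys. Each User $k\ne p$ \emph{posts} the early bits of $Y_k$ and the string
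\begin{equation}
X_k=A_k+Z_k' .
\end{equation}
Every message includes all posts that its sender has made or received. Every user other than $p$ has a later neighbor, so all posts reach $p$.

In the odd case $p$ now chooses the keys of the edge $\{p,q_1\}$. In both cases it computes $Y_p$, $A_p$, and
\[
A=A_p+Z_p'+\sum_{k\ne p}X_k .
\]

{\em Step 3: Selection.} The collector sends one message to $q_1$. It contains $y_i$ and $C_i[y_i]$ for every early $i$. In the odd case it also contains the keys of $\{p,q_1\}$ and, for every late $i$, both strings
\begin{equation}\label{eq:Cprime}
C_i'[b]=C_i[b]+\sigma_i\big[(w_i+\beta_i)+\kappa_i+b\big],\qquad b\in\{0,1\}.
\end{equation}
Write $\bar y_i=1+y_i$. By (\ref{eq:late}) and (\ref{eq:C}),
\begin{align}
C_i'[y_i]&=L_i[y_i]+\sum_{j=1}^TM_{j,i}[y_i],\label{eq:right}\\
C_i'[\bar y_i]&=L_i[\bar y_i]+\sum_{j=1}^TM_{j,i}[\bar y_i]+\sigma_i[0]+\sigma_i[1].\label{eq:wrong}
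\end{align}

{\em Step 4: The chain.} For $0\le j\le T$ define
\begin{equation}
E_j=\Big(L_i[y_i]+\sum_{j'>j}M_{j',i}[y_i]\Big)_{i\in[\ell]} .
\end{equation}
User $q_1$ now has all its keys, so it can compute $Y$ and $B_{q_1}$. By (\ref{eq:C}) and (\ref{eq:right}) it also has $E_0$. For $j=1,\dots,T$, User $q_j$ removes its masks from $E_{j-1}$ to obtain $E_j$. If $j<T$, it sends $(Y,B_{q_1},E_j)$ to $q_{j+1}$.

\medskip
The tuple $E_T$ consists of the selected labels. So $o=q_T$ decodes all replies and obtains the output of the public protocol. The number of messages is
\[
\lfloor K(T+1)/2\rfloor+1+(T-1),
\]
which equals $\mu$ for $U=1$. By Fact \ref{fact:two} and the proof of Lemma \ref{lem:board}, each $g_k$ is quadratic in polynomially many bits. It therefore has a formula of polynomial size, and Fact \ref{fact:labels} gives the stated running time.

\subsubsection{Security}

Fix $\cT$ with $|\cT|\le T$. Let $V$ consist of the view of $\cT$ in the public protocol, the coins with which members of $\cT$ make their labels, and all selected labels $(L_i[y_i])_{i\in[\ell]}$. The first part can be simulated by Lemma \ref{lem:board}. Given a run of the public protocol, the selected labels of different honest users $k$ are independent, with distributions that depend only on $B_k$. Hence $V$ can be simulated.

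Now fix all inputs, all coins and keys of the public protocol, and all coins used for labels. What remains random are the masks $M_{j,i}[b]$, the helper's values $\sigma,\beta$, and the auxiliary keys. It suffices to show that the distribution of the view of $\cT$ depends only on $V$. We may give all posts to $\cT$. Apart from $V$ and its own randomness, it then sees the strings $X_k$ of honest users $k\ne p$, and some of the messages in Steps 3 and 4. The auxiliary keys affect neither $A$ nor these messages. There are three cases.

\medskip
{\em Case 1: $p\in\cT$.} Here $G'-\cT$ is connected. By Lemma \ref{lem:zero}, the honest $X_k$ are uniform subject to their sum, which is determined by $A$ and the coalition's own data. So it is enough to account for $A$ and Steps 3 and 4.

Reveal to the coalition $\sigma$, $\beta$, and all selected masks $M_{j,i}[y_i]$. These are independent and uniform. The bits $w_i=y_i+\kappa_i$ are determined by $V$, because $p$ holds $\kappa_i$. Now all of $A$ is determined except for the unselected entries $C_i[\bar y_i]$. Since $p\in\cT$, some chain user $q_j$ is honest. Its masks $M_{j,i}[\bar y_i]$ make those entries uniform and independent of everything else revealed. The messages of Steps 3 and 4 are functions of $V$, $A$ and the selected masks.

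\medskip
{\em Case 2: $p\notin\cT$ and $G'-\cT$ is connected.} The collector is honest and does not post a string $X_p$. By Lemma \ref{lem:zero}, the honest $X_k$ are uniform and independent of the rest of the view. Reveal all selected masks. Together with $V$, they determine everything that $\cT$ receives in Steps 3 and 4, except for the strings $C_i'[\bar y_i]$ at late positions. In particular, the keys of $\{p,q_1\}$ are received only if $q_1\in\cT$, and then they are part of $V$.

If there are late positions, then one of the $T+1$ users $q_1,\dots,q_T,d$ is honest. Its term in (\ref{eq:wrong}) is uniform, is independent across $i$, and occurs nowhere else in what remains of the view. So the strings $C_i'[\bar y_i]$ are independent and uniform.

\medskip
{\em Case 3: the odd case with $\cT=\cN$.} The honest users other than $p$ form a component of $G'-\cT$. By Lemma \ref{lem:zero}, their $X_k$ are uniform subject to their sum, which is determined by $A+A_p$ and the coalition's own data. Users $p$, $q_1$ and $d$ are honest. Fix the masks of $q_2,\dots,q_T$. By (\ref{eq:C}) and (\ref{eq:A}), the map from $\sigma$, $\beta$ and the masks of $q_1$ to $A+A_p$ is a bijection. So $A+A_p$ is uniform and independent of the masks of $q_2,\dots,q_T$. The coalition does not see Step 3. The messages of Step 4 are functions of $V$ and the masks of $q_2,\dots,q_T$.

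\medskip
By the choice of $G'$ these cases are exhaustive. This proves part 2, and with it Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:keys}}\label{sec:keys}

\subsection{Converse}

Consider a perfect protocol for AND with arbitrarily correlated coins. Redefine $c_k$ as the first slot in which User $k$ sends a message, with $c_k=S+1$ if it sends none. Suppose that $W_k$ is flipped while all coins are kept. By predictability and induction on the slots, this changes neither $c_k$ nor the contents of the slots before $c_k$.

For a run $\rho_0$ with $W_k=0$, let $\rho_1$ be the flipped run. Put $\phi(\rho_0)=1$ if $\rho_1\in\cE$, and $\phi(\rho_0)=0$ otherwise. The conclusion of Lemma \ref{lem:switch} is immediate for this $\phi$. The proof of Lemma \ref{lem:tail} now applies, with $(c,r)$ taken to be the first sending slot and the actual coins of $k$, and with the preceding paragraph in place of Lemma \ref{lem:replace}(i). That proof makes no other use of the independence of the coins. So the events of Lemma \ref{lem:tail} have probability zero on input $\one$.

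As before, it follows that in a run on $\one$ at least $T+U-1$ messages are sent in slots $c_k,\dots,S$, for every $k$. The last of the slots $c_k$ is preceded by the first messages of the other $K-1$ users. The total is at least $K+T+U-2$.

\subsection{Achievability}

Split the key of each hyperedge into independent pieces, one for each pair of its members. This gives keys on the edges of a multigraph. For $|\cT|\le T$, the pieces that come from hyperedges disjoint from $\cT$ are unknown to $\cT$. They connect all honest users, since $H$ is $T$-feasible. So Lemma \ref{lem:zero} applies with these pieces as $E_0$, both in the proof of Lemma \ref{lem:board} and for the auxiliary masks.

Run the protocol of Section \ref{sec:ach} with every position early. No keys need to be sent, so the sweep can be replaced by a path through all users that ends at $p$. Cases 1 and 2 of the security proof apply unchanged. The number of messages is $(K-1)+T+(U-1)$. \qed

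\section{Conclusion}

We have determined the exact number of messages for information theoretically secure computation with an honest majority, both without setup and with groupwise keys. In each setting AND is a hardest function, and an optimal protocol is obtained from zero-sum keys followed by a chain of $T$ messages. The results concern users who follow the protocol, and they assume that silence carries no information. They do not determine the more permissive ``liberal'' count of \cite{DNOR}, or the cost of security against active adversaries.

\end{document}
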